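\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\inv}{\mathrm{Inv}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\tDec}{\widetilde{\mathrm{Dec}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Lie}{Lie}

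\title{Higher degree cohomological invariants of linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the invariants with coefficients in $\Q/\Z(n)$ of smooth connected linear algebraic groups over an imperfect field, with no reductivity assumption. For unipotent groups we determine them in \emph{every} degree: they are the multiplicative logarithmic de Rham--Witt forms on the group. In degree $3$ we extend Rost's theorem to \emph{every} perfect group whose geometric reductive quotient is almost simple and simply connected: the normalized invariants form a finite cyclic group. We compute its order for Weil restrictions and for exotic groups, hence for all absolutely pseudo-simple simply connected groups in odd characteristic.

\paragraph{Keywords:} Cohomological invariants, Imperfect fields, Logarithmic forms, Pseudo-reductive groups, Rost invariant, Unipotent groups.
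\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

\paragraph{General context.}
Let $G$ be a linear algebraic group over a field $k$. Following Serre, an invariant of $G$ of degree $d$ attaches to each $G$-torsor over an extension $K/k$ a class in $\h^d(K,\Q/\Z(d-1))$, naturally in $K$. These invariants form a group $\inv^d(G)$. The \emph{normalized} ones, which vanish on the trivial torsor, form a subgroup $\inv^d(G)_0$. The basic result in degree $3$ is the following.

\begin{thm}[Rost; {\cite[Part 2, \S\S 9--10]{GMS}}]\label{rost}
If $G$ is semisimple, absolutely almost simple and simply connected, then $\inv^3(G)_0$ is cyclic. Its order $n_G$ is the greatest common divisor of the Dynkin indices of the representations of $G$ over $k$.
\end{thm}

Degree $3$ invariants have since been studied for tori \cite{BM}, semisimple groups \cite{Me} and reductive groups \cite{LM}. In characteristic $p$, the $p$-primary part of $\h^d(\star,\Q/\Z(d-1))$ is not homotopy invariant, and complete computations are rare. Totaro \cite{To2} carried them out modulo $p$ for $\mu_p^a\times(\Z/p)^b$ and for the symmetric and orthogonal groups.

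Over an imperfect field there are many other smooth connected groups, such as wound unipotent groups and pseudo-reductive groups. Lourdeaux \cite{Lo} settled degree $2$ for all of them by proving $\inv^2(G)_0\simeq\mathrm{Ext}^1(G,\mathbb{G}_m)$. He proposed the simplicial classifying space as a way to reach their other invariants. To our knowledge, these have not been determined in any degree $d\geqslant3$.

\paragraph{Content of the paper.}
Let $k$ have characteristic $p>0$, and let $\nu(n)=\varinjlim_r\mathrm{W}_r\Omega^n_{\log}$. The value of this sheaf on a field $K$ is $\K^M_n(K)\otimes\Q_p/\Z_p$.

\begin{thm}[Th.~\ref{unip}]\label{introA}
For every smooth connected unipotent $k$-group $U$ and every $n\geqslant0$, there is an isomorphism, natural in $U$,
\[\Hom(U,\nu(n))\overset{\sim}{\longrightarrow}\inv^{n+1}(U)_0 .\]
These groups vanish if $p^n>[k:k^p]$. If $k$ is separably closed, they vanish for all $n$ if and only if $U$ is split.
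\end{thm}

For an arbitrary group, this controls the contribution of the unipotent radical in all degrees (Theorem~\ref{infres}). Our second result removes semisimplicity from Rost's theorem.

\begin{thm}[Th.~\ref{cyclic} and \ref{order}]\label{introB}
Let $G$ be a perfect smooth connected linear $k$-group whose geometric reductive quotient is almost simple and simply connected. Then $\inv^3(G)_0$ is cyclic of finite order $n_G$. Moreover:
\begin{enumerate}
\item Let $G=\R_{k'/k}(H)$, with $k'/k$ finite purely inseparable and $H$ semisimple. Let $v$ be the least integer such that $kk'^{p^v}/k$ is a simple extension. Then $n_G=n_{H'}$, where $H'$ is the base change of $H$ along $k'\to kk'^{p^v}$, $x\mapsto x^{p^v}$.
\item Let $G$ be basic exotic, attached to an extension $k'/k$. In type $\mathrm{G}_2$ one has $n_G=6$ if $[k':k]=3$, and $n_G=2$ otherwise. In type $\mathrm{F}_4$ one has $n_G=12$ if $[k':k]=2$, and $n_G=6$ otherwise.
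\end{enumerate}
\end{thm}

The semisimple groups of type $\mathrm{G}_2$ and $\mathrm{F}_4$ have $n_G=2$ and $n_G=6$. So some exotic groups have invariants whose order is impossible for semisimple groups of the same type. Theorem~\ref{order} also treats the Weil restrictions of all basic exotic groups. For $p\neq2$ it therefore gives $n_G$ for every absolutely pseudo-simple simply connected group.

As in \cite{EKLV} and \cite{Lo}, we work on the simplicial classifying space. The \emph{Zariski} cohomology of $\nu(n)$ is homotopy invariant, although its \'etale cohomology is not. Comparing the two expresses invariants through multiplicative forms on $G$ and cycles on $\B G$. For unipotent groups the cycles disappear, and for simply connected groups the forms do.

\paragraph{Plan.}
Section~\ref{prelim} collects facts on logarithmic forms and on $\K_2$. Section~\ref{general} sets up an exact sequence valid for all groups and all degrees. Theorems~\ref{introA} and \ref{introB} are proved in Sections~\ref{secunip} and \ref{secsc}. Section~\ref{appl} gives consequences and examples.

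\paragraph{Some notation.}
\begin{itemize}
\item The field $k$ has characteristic $p>0$. We write $K_s$ and $\overline K$ for a separable and an algebraic closure of a field $K$. The class of separably closed fields that are separable over $k$ is denoted by $\mathcal S$.
\item Algebraic groups are \textbf{smooth, connected and linear}. We write $\overline G$ for the maximal reductive quotient of $G$ over the perfect closure of $k$. We call $G$ \emph{simply connected} if it is perfect and $\overline G$ is simply connected.
\item Cohomology is \'etale unless marked $\Zar$. Differential forms are taken over $\mathbb F_p$, not over $k$.
\item The $p$-primary part of a torsion abelian group $A$ is $A\{p\}$.
\end{itemize}

\section{Some preliminaries}\label{prelim}

\subsection{Logarithmic sheaves}

Put $\nu_r(n)=\mathrm{W}_r\Omega^n_{\log}$, so that $\nu(n)=\varinjlim\nu_r(n)$. The $p$-primary part of $\Q/\Z(n)$ is $\nu(n)[-n]$. We use three standard facts.

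\begin{description}
\item[(L1)] For a field $K/k$, the group $\K^M_n(K)$ has no $p$-torsion \cite{Iz}, and $\dlog$ identifies $\K^M_n(K)/p^r$ with $\nu_r(n)(K)$ \cite{BK}. The $p$-torsion of $\nu(n)$ is $\nu_1(n)$, the sheaf of closed $n$-forms fixed by the Cartier operator $C$.

\item[(L2)] For $X$ smooth over $k$, the groups $\h^i_\Zar(X,\nu(n))$ are computed by the Gersten complex of $\K^M_n\otimes\Q_p/\Z_p$ \cite{GS,Sh}. So sections of $\nu(n)$ are determined by their generic values, and $\h^2_\Zar(X,\nu(2))=\CH^2(X)\otimes\Q_p/\Z_p$. The group $\h^i_\Zar(X,\nu(n))$ is unchanged by removing a closed subset of codimension $\geqslant i+2$, and by passing to a torsor under a vector bundle \cite[Prop.~8.6]{Ro}.

\item[(L3)] The $p$-torsion of $\h^1(K,\nu(n))$ is the cokernel of $C^{-1}-1:\Omega^n_K\to\Omega^n_K/d\Omega_K^{n-1}$. Write $[\omega]$ for the class of a form. Then $[y^p\omega]=[y\,C\omega]$ if $\omega$ is closed. If $0\neq\omega\in\Omega^n_k$ and $s$ is an indeterminate, then $[s\omega]\neq0$ over $k(s)$, because this class is wildly ramified at infinity. See \cite[\S\S1--2]{To2}.
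\end{description}

For a derivation $\theta$, let $\iota_\theta$ be the contraction and $L_\theta=d\iota_\theta+\iota_\theta d$ the Lie derivative. The next lemma rests on a known identity for the Cartier operator (compare \cite{BeK}).

\begin{lemma}\label{cartier}
Let $\theta$ be a derivation of a field $K/k$ and let $\omega\in\nu_1(n)(K)$. If $\iota_{\theta^p}\omega=0$ and $L_\theta\iota_\theta\omega=0$, then $\iota_\theta\omega=0$.
\end{lemma}

\begin{proof}
Let $D=\iota_{\theta^p}-L_\theta^{p-1}\iota_\theta$. Take closed forms $\alpha,\beta$, with $\alpha$ of degree $a$. Put $\alpha_i=L_\theta^i\iota_\theta\alpha$ and $\beta_i=L_\theta^i\iota_\theta\beta$, so that $L_\theta^{i+1}\alpha=d\alpha_i$ and $L_\theta^{i+1}\beta=d\beta_i$. Since $\binom{p-1}{i}\equiv(-1)^i$, the Leibniz rule gives
\[L_\theta^{p-1}\iota_\theta(\alpha\wedge\beta)=\alpha_{p-1}\wedge\beta+(-1)^a\alpha\wedge\beta_{p-1}+\sum_{i=0}^{p-2}(-1)^{i+a-1}d(\alpha_i\wedge\beta_{p-2-i}).\]
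So $D$ is a graded derivation on closed forms, modulo exact forms. Hochschild's formula reads $D(\dlog f)=(\theta f/f)^p$. By (L1) it follows that $D\omega\equiv C^{-1}(\iota_\theta\omega)$ modulo exact forms. The hypotheses give $D\omega=0$, and $C^{-1}$ is injective.
\end{proof}

\subsection{Central extensions by $\K_2$}

Let $\B G^\bullet$ be the simplicial classifying scheme of $G$, with terms $G^m$. Let $\mathcal K_2$ be the usual Zariski sheaf on smooth $k$-schemes. Its cohomology has the invariance properties listed in (L2), and $\h^2_\Zar(X,\mathcal K_2)=\CH^2(X)$. The groups $\h^2_\Zar(\B G^\bullet,\mathcal K_2)$ and $\h^2(\B G^\bullet,\nu(2))$ classify the central extensions of $G$ by $\mathcal K_2$ and by $\nu(2)$, as Zariski and \'etale sheaves respectively \cite[\S1]{BD}.

\begin{thm}[Matsumoto, Brylinski--Deligne; {\cite[\S\S4, 11]{BD}}]\label{bd}
Let $H$ be a split almost simple simply connected semisimple group. Let $q$ be the Weyl-invariant quadratic form on cocharacters with $q(\alpha^\vee)=1$ for long roots $\alpha$, and let $b_q$ be its polar form. Then $\h^2_\Zar(\B H^\bullet,\mathcal K_2)$ is infinite cyclic. It has a generator $\sigma_H$ with the following properties on points over an infinite field.
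\begin{enumerate}
\item For cocharacters $\lambda,\mu$, the commutator of lifts of $\lambda(u)$ and $\mu(v)$ is $b_q(\lambda,\mu)\{u,v\}$.
\item The root elements have lifts $\tilde x_\alpha(u)$ satisfying the Steinberg relations. The associated lifts $\tilde h_\alpha(u)$ of $\alpha^\vee(u)$ satisfy $\tilde h_\alpha(u)\tilde h_\alpha(v)\tilde h_\alpha(uv)^{-1}=q(\alpha^\vee)\{u,v\}$.
\end{enumerate}
\end{thm}

\subsection{Purely inseparable extensions}\label{insep}

Let $K\in\mathcal S$. Frobenius acts on $\K_2(K)$ as multiplication by $p^2$. By (L1) we obtain
\begin{equation}\label{k2}
\K_2(K)\subseteq\K_2(K)[1/p]=\K_2(\overline K),\qquad\nu(2)(K)=\K_2(\overline K)/\K_2(K).
\end{equation}
Let $F/k$ be finite and purely inseparable. Then $KF=K\otimes_kF$ is a field, and $\K_2(KF)$ lies between $\K_2(K)$ and $\K_2(\overline K)$. Put
\[F_{[j]}=kF^{p^j},\qquad d(F)=\max_{a,b\in F}\,[k(a,b):k].\]
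Let $v(F)$ be the least $j\geqslant0$ such that $F_{[j]}/k$ is simple. For an $F$-group $H$, write $H_{[j]}$ for its base change along $F\to F_{[j]}$, $x\mapsto x^{p^j}$.

\begin{lemma}\label{norm}
Let $d=d(F)$ and $v=v(F)$.
\begin{enumerate}
\item One has $d=p^{2v}[F_{[v]}:k]=\min_{j\geqslant0}p^{2j}[F_{[j]}:k]$.
\item For $x\in\Z[1/p]$, one has $x\,\K_2(KF)\subseteq\K_2(K)$ for all $K\in\mathcal S$ if and only if $x\in d\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the group of those $x$ for which the inclusions in (2) hold.

$\diamond$ Multiplication by $p^{2j}$ maps $\K_2(KF)$ into $\K_2(KF_{[j]})$. Inside $\K_2(\overline K)$, the norm $\K_2(KF_{[j]})\to\K_2(K)$ is multiplication by $[F_{[j]}:k]$, because this is true on $\K_2(K)$. Hence $p^{2j}[F_{[j]}:k]\in I$ for all $j$.

$\diamond$ Choose $a,b$ with $[k(a,b):k]=d$, of degrees $p^e$ and $p^f$ over $k$. Let $K$ be the separable closure of $K_0=k(s,t)$, and consider
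\[y=\{t-a,s-b\}=p^{-e-f}\{t^{p^e}-a^{p^e},\,s^{p^f}-b^{p^f}\}.\]
Let $x\in I$. As $\nu(2)(K_0)$ injects into $\nu(2)(K)$, we have $xy\in\K_2(K_0)$. Define $\partial:\K_2(K_0)\to\Z$ as the tame symbol at $t^{p^e}-a^{p^e}$, followed by the valuation of $k(a)(s)$ at the minimal polynomial of $b$. This valuation takes the value $p^f/[k(a,b):k(a)]$ on $s^{p^f}-b^{p^f}$. So $\partial(xy)=\pm x/d$, and $I\subseteq d\Z$.

$\diamond$ It remains to show $d\geqslant p^{2v}[F_{[v]}:k]$. This is clear if $v=0$. Otherwise take $a\in F$ of maximal degree $p^e$. For $j\leqslant e$, the largest degree of an element of $F_{[j]}$ is $p^{e-j}$. So $v\leqslant e$ and $[F_{[v]}:k]=p^{e-v}$. Since $F_{[v-1]}$ is not simple, there is $b\in F$ with $b^{p^{v-1}}\notin k(a^{p^{v-1}})$. Every element of $k(a)$ of degree at most $p^{e-v+1}$ lies in $k(a^{p^{v-1}})$. Thus $b^{p^{v-1}}\notin k(a)$, and $[k(a,b):k]\geqslant p^{e+v}$.
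\end{proof}

\section{Cohomological invariants: forms and cycles}\label{general}

In this section $G$ is an arbitrary $k$-group. The prime-to-$p$ part of the problem concerns reductive groups only.

\begin{lemma}\label{ell}
For a prime $\ell\neq p$, one has $\inv^d(G)_0\{\ell\}\simeq\inv^d(\overline G)_0\{\ell\}$.
\end{lemma}

\begin{proof}
Passing to the perfect closure of a field does not change its $\ell$-primary cohomology. So an $\ell$-primary invariant amounts to a natural transformation on the perfect extensions $K/k$. For these, $\h^1(K,G)\to\h^1(K,\overline G)$ is bijective \cite[Lem.~1.13]{Sa}.
\end{proof}

\subsection{An exact sequence}

Choose a representation of $G$ with a $G$-stable open subset $E$ such that $E(k)\neq\emptyset$, the complement of $E$ has codimension $\geqslant4$, and $E\to X=E/G$ is a torsor over a smooth quasi-projective variety \cite{To1}. Put $\CH^2(\B G)=\CH^2(X)$ and
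\[A^i(\B G,n)=\h^i_\Zar(X,\nu(n))\qquad(i\leqslant2).\]
By (L2) and the double fibration argument of \cite{To1}, these groups do not depend on $E$ and are functorial in $G$ and $k$.

Write $\Hom(G,\nu(n))$ for the group of \emph{multiplicative forms}. These are the $\varphi\in\h^0(G,\nu(n))$ with $m^*\varphi=p_1^*\varphi+p_2^*\varphi$, where $m,p_1,p_2:G\times_kG\to G$ are the product and the projections. Such a form gives homomorphisms $G(K_s)\to\nu(n)(K_s)$. It therefore defines a normalized invariant
\[\xi(\varphi):\h^1(K,G)\to\h^1(K,\nu(n))=\h^{n+1}(K,\Q_p/\Z_p(n)).\]

\begin{prop}\label{seq}
For all $n\geqslant0$ there is an exact sequence, natural in $G$ and $k$,
\begin{multline*}
0\to A^1(\B G,n)\to\Hom(G,\nu(n))\overset{\xi}{\longrightarrow}\inv^{n+1}(G)_0\{p\}\\
\to A^2(\B G,n)\overset{\cl}{\longrightarrow}\h^2(\B G^\bullet,\nu(n)).
\end{multline*}
\end{prop}

\begin{proof}
Let $X^\bullet$ be the simplicial scheme with terms $X^{(a)}=E^{a+1}/G$. The change of topology $\epsilon$ from \'etale to Zariski gives an exact sequence
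\begin{multline*}
0\to\h^1_\Zar(X^\bullet,\nu(n))\to\h^1(X^\bullet,\nu(n))\to\h^0_\Zar(X^\bullet,R^1\epsilon_*\nu(n))\\
\to\h^2_\Zar(X^\bullet,\nu(n))\to\h^2(X^\bullet,\nu(n)).
\end{multline*}
We identify its terms.

$\diamond$ The middle term consists of the sections of $\mathcal H^{n+1}(\Q_p/\Z_p(n))$ on $X$ whose two pullbacks to $E^2/G$ agree. By \cite[Th.~3.4]{BM}, evaluation at points of $X$ identifies this group with $\inv^{n+1}(G)\{p\}$.

$\diamond$ Each projection makes $X^{(a)}$ an open subset of a vector bundle over $X$, with complement of codimension $\geqslant4$. So it induces an isomorphism on $\h^i_\Zar$ for $i\leqslant2$. These isomorphisms coincide, because the diagonal is a common section. The cosimplicial group $\h^i_\Zar(X^{(a)},\nu(n))$ is thus constant, and $\h^i_\Zar(X^\bullet,\nu(n))=A^i(\B G,n)$ for $i\leqslant2$.

$\diamond$ The bisimplicial scheme $(E^{a+1}\times G^{b+1})/G$ maps to both $X^\bullet$ and $\B G^\bullet$. For fixed $a$ it is the \v Cech nerve of $E^{a+1}\to X^{(a)}$. For fixed $b$ it is the \v Cech nerve of $E\times G^b\to G^b$. These smooth surjections have sections \'etale locally. Hence $\h^*(X^\bullet,\nu(n))=\h^*(\B G^\bullet,\nu(n))$.

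$\diamond$ In the spectral sequence $E_1^{a,b}=\h^b(G^a,\nu(n))\Rightarrow\h^{a+b}(\B G^\bullet,\nu(n))$, the column $a=0$ splits off and $E_2^{1,0}=\Hom(G,\nu(n))$. So
\[\h^1(\B G^\bullet,\nu(n))=\h^1(k,\nu(n))\oplus\Hom(G,\nu(n)).\]
The first summand gives the constant invariants. An element $\varphi$ of the second is the $\nu(n)$-torsor induced by $\varphi$ from the universal $G$-torsor, so it gives $\xi(\varphi)$.
\end{proof}

\subsection{Multiplicative forms}

\begin{prop}\label{forms}
Assume that $\overline G$ is semisimple and simply connected, possibly trivial. Then, inside $\Omega^n(G)$,
\[\Hom(G,\nu_1(n))\subseteq\Hom(G,\Ga)\otimes_k\Omega^n_k .\]
If $G$ is also perfect, then $\Hom(G,\nu(n))=0$.
\end{prop}

\begin{proof}
Let $\varphi\in\Hom(G,\nu_1(n))$. View $\mathfrak g=\Lie G$ as the left invariant $k$-derivations, and put $\mathfrak n=\{\theta\in\mathfrak g\mid\iota_\theta\varphi=0\}$. We claim that $\mathfrak n=\mathfrak g$. To prove this we may assume $k=k_s$.

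$\diamond$ Contract $m^*\varphi=p_1^*\varphi+p_2^*\varphi$ with the vector field $(0,\theta)$. This gives $m^*\iota_\theta\varphi=p_2^*\iota_\theta\varphi$. Restricting to $G\times\{1\}$ shows that $\iota_\theta\varphi$ comes from $\Omega^{n-1}_k$. As $\varphi$ is closed, $L_\theta\varphi$ comes from $\Omega^n_k$. Forms coming from $k$ are killed by $\iota_\eta$ and $L_\eta$ for all $\eta\in\mathfrak g$. Therefore:
\begin{itemize}
\item[(a)] $[\mathfrak g,\mathfrak g]\subseteq\mathfrak n$, since $\iota_{[\theta,\eta]}=L_\theta\iota_\eta-\iota_\eta L_\theta$;
\item[(b)] $\theta^p\in\mathfrak n$ implies $\theta\in\mathfrak n$, by Lemma~\ref{cartier}.
\end{itemize}
By (b), $\mathfrak n$ contains the Lie algebra of every unipotent subgroup.

$\diamond$ Let $T$ be a maximal torus and $R$ the $k$-unipotent radical. The pseudo-reductive group $G/R$ has a Levi subgroup containing the image of $T$ \cite[Th.~3.4.6]{CGP}. This subgroup is split and simply connected, so the Lie algebra of its maximal torus is spanned by brackets of root vectors. Thus $\Lie T\subseteq[\mathfrak g,\mathfrak g]+\Lie R\subseteq\mathfrak n$. Since $Z_G(T)/T$ is unipotent, (b) gives $\Lie Z_G(T)\subseteq\mathfrak n$. Finally, for a generic cocharacter $\lambda$ of $T$, the space $\mathfrak g$ is the sum of $\Lie Z_G(T)$ and the Lie algebras of the unipotent groups $U_G(\pm\lambda)$ \cite[Prop.~2.1.8]{CGP}. The claim follows.

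$\diamond$ The sheaf $\Omega^1_G$ is an extension of $\Omega^1_{G/k}$ by $\mathcal O_G\otimes_k\Omega^1_k$. So the claim means that $\varphi=\sum\varphi_i\omega_i$, with $\varphi_i\in k[G]$ and $(\omega_i)$ a basis of $\Omega^n_k$. As $\varphi$ is multiplicative, each $\varphi_i$ is a homomorphism to $\Ga$. If $G$ is perfect, the $p$-primary torsion group $\Hom(G,\nu(n))$ therefore has no element of order $p$, and is zero.
\end{proof}

\subsection{Degree 3}

Let $T$ be a maximal torus of $G_{\overline k}$, with character group $\widehat T$. Let $\Dec(G)$ be the image of $\CH^2(\B G)\to\CH^2(\B T)=S^2(\widehat T)$. This map has torsion kernel. Indeed, this is so for extension of scalars. Over $\overline k$, if $B\supseteq T$ is a Borel subgroup, then $E/B\to E/G$ is smooth and projective and $E/T\to E/B$ is an iterated affine bundle. Consequently
\[A^2(\B G,2)=\Dec(G)[1/p]\,/\,\Dec(G).\]
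Let $\tDec(G)\subseteq\Dec(G)[1/p]$ be the inverse image of $\ker(\cl)$.

\begin{prop}\label{deg3}
One has $\tDec(G)\subseteq S^2(\widehat T)$. There is an exact sequence
\[0\to A^1(\B G,2)\to\Hom(G,\nu(2))\overset{\xi}{\to}\inv^3(G)_0\{p\}\to\tDec(G)/\Dec(G)\to0,\]
and $\tDec(G)/\Dec(G)$ is finite.
\end{prop}

\begin{proof}
The sequence is that of Proposition~\ref{seq}. The split torus $T$ has only constant invariants, so $\cl$ is injective for $T$. By naturality, $\tDec(G)$ maps to zero in $S^2(\widehat T)[1/p]/S^2(\widehat T)$. This gives the inclusion, and the finiteness follows.
\end{proof}

This sequence plays the role of the one deduced from Kahn's weight two sequence \cite{Kahn} in \cite{BM,Me,LM}.

\section{Full description for unipotent groups}\label{secunip}

\subsection{Statement}

\begin{thm}\label{unip}
Let $U$ be a unipotent $k$-group.
\begin{enumerate}
\item For all $n\geqslant0$, the map $\xi:\Hom(U,\nu(n))\to\inv^{n+1}(U)_0$ is an isomorphism.
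\item The $p$-torsion of this group consists of the $\varphi\in\Hom(U,\Ga)\otimes_k\Omega^n_k$ with $d\varphi=0$ and $C\varphi=\varphi$. In particular $\inv^{n+1}(U)_0=0$ if $p^n>[k:k^p]$.
\item The group $U$ is split if and only if $\inv^d(U_{k_s})_0=0$ for all $d$.
\end{enumerate}
\end{thm}

\begin{thm}\label{infres}
Let $U$ be a normal unipotent subgroup of a $k$-group $G$. For all $n\geqslant0$, inflation and restriction give an exact sequence
\[0\to\inv^{n+1}(G/U)_0\to\inv^{n+1}(G)_0\to\Hom(U,\nu(n)).\]
\end{thm}

\subsection{Proof}

\paragraph{Step 1: The classifying space has no cycles.}
Embed $U$ in a group $W$ of unitriangular matrices, and let $Y=(E\times W)/U$. The map $Y\to E/U$ is a $W$-torsor, hence a tower of $\Ga$-torsors. The map $Y\to W/U$ makes $Y$ an open subset of a vector bundle, with complement of codimension $\geqslant4$. By (L2), $A^i(\B U,n)=\h^i_\Zar(W/U,\nu(n))$ for $i\leqslant2$.

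Now $W/U$ is itself a tower of $\Ga$-torsors over $\mathrm{Spec}(k)$. This goes back to Rosenlicht; see also \cite[Prop.~3.8]{Ek}. Indeed, let $(W_j)$ be an increasing central series of $W$ with quotients $\Ga$. Then $W/UW_j\to W/UW_{j+1}$ is a torsor under a quotient of $\Ga$, and such a quotient is trivial or isomorphic to $\Ga$.

Thus $A^1(\B U,n)=A^2(\B U,n)=0$. Proposition~\ref{seq} and Lemma~\ref{ell} give Theorem~\ref{unip}(1). Part (2) follows from Proposition~\ref{forms} and (L1).

\paragraph{Step 2: Nonsplit groups have invariants.}
A split unipotent group has only trivial torsors over fields, and splitness can be tested over $k_s$ \cite[Th.~B.3.4]{CGP}. So let $k=k_s$ and let $U$ be nonsplit. We must find a nonconstant invariant.

Let $A$ be the abelianization of $U$. If $A/pA$ were split, its quotients $p^iA/p^{i+1}A$ would be split, and so would $A$. The successive quotients of the descending central series of $U$ are generated by homomorphic images of $A$, so $U$ would be split as well. Hence $A/pA$ has a nontrivial wound quotient. By (1) we may replace $U$ by this quotient.

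By Tits' structure theory \cite[\S B.1]{CGP}, $U$ is now the kernel of a separable $p$-polynomial
\[P=\sum_{i=1}^m\sum_{j=0}^{e_i}a_{ij}x_i^{p^j}:\Ga^m\to\Ga\]
whose principal part $\sum_ia_{ie_i}x_i^{p^{e_i}}$ has no nontrivial zero in $k^m$. Thus $\h^1(K,U)=K/P(K^m)$. We shall transpose $P$ by means of the Cartier operator, an idea that comes from Kato's duality \cite{Kato}.

Fix a nonzero $y\in U(k)$, say with $y_1\neq0$, and put $e=\max e_i$. Choose $t_1,\dots,t_n$ in a $p$-basis of $k$ such that $k^{p^e}(t_1,\dots,t_n)$ contains $y_1$ and all the $a_{ij}$. Put $\omega=\dlog t_1\wedge\dots\wedge\dlog t_n$.

For $K/k$ separable, let $M_j(K)=K^{p^j}(t_1,\dots,t_n)$, on which $K$ acts through $p^j$-th powers. The monomials in the $t_i$ with exponents $<p^j$ form a basis, so $M_j(K)$ is the group of $K$-points of a vector group $M_j$. The rule $C(f\omega)=c(f)\omega$ defines linear maps $c:M_j\to M_{j-1}$, and the inclusions $M_j\to M_{j-1}$ have zero differential. Consider
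\[\Phi=(\Phi_i):M_e\to\prod_iM_{e-e_i},\qquad\Phi_i(f)=\sum_jc^j(a_{ij}f).\]
By (L3), for $f\in M_e(K)$ and $x$ with coordinates in any extension of $K$,
\begin{equation}\label{adjoint}
[P(x)f\omega]=\sum_i[x_i\Phi_i(f)\omega].
\end{equation}

The differential of $\Phi$ is $f\mapsto(c^{e_i}(a_{ie_i}f))_i$. For the perfect pairings $(f,g)\mapsto c^j(fg)$ on the spaces $M_j(k)$, its transpose is $(g_i)\mapsto\sum a_{ie_i}g_i^{p^{e_i}}$, which is injective. So $\Phi$ is smooth and surjective.

Suppose $\Phi$ is an isomorphism. Over $K=k(s)$ we can then solve $\Phi(f)=(y_1^{-1}s^{p^e},0,\dots,0)$. Taking $x=y$ in \eqref{adjoint} gives $0=[s^{p^e}\omega]=[s\omega]$, contrary to (L3).

So the smooth group scheme $\ker\Phi$ has a $k$-point $f\neq0$. By \eqref{adjoint}, $z\mapsto[zf\omega]$ is well defined on $K/P(K^m)$ for every extension $K/k$. It is a normalized invariant, and it is nonzero at $z=s$ by (L3). This proves Theorem~\ref{unip}(3).\qed

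\paragraph{Step 3: Proof of Theorem~\ref{infres}.}
The map $\h^1(K,G)\to\h^1(K,G/U)$ is onto for every $K/k$. Indeed, the derived series reduces this to commutative $U$. The obstruction then lies in $\h^2$ of a $p$-primary Galois module, which vanishes in characteristic $p$ \cite[I.5.6, II.2.2]{Se}. So inflation is injective.

Let $a\in\inv^{n+1}(G)_0$ restrict to zero on $U$. It suffices to show that $a$ is constant on the fibres of the above map. Let $z$ be a cocycle in $G$ over $K$, and let $U_z$ be the twist of $U$ by $z$. The fibre through $z$ is the image of $\h^1(K,U_z)$ under $u\mapsto uz$. Now $u\mapsto a(uz)-a(z)$ is a normalized invariant of the $K$-group $U_z$. By Theorem~\ref{unip} it equals $\xi(\varphi)$ for a unique form $\varphi$. Over $K_s$ the cocycle $z$ is a coboundary, so this invariant becomes the restriction of $a$ to $U$, which is zero. Hence $\varphi$ vanishes over $K_s$. As $\nu(n)$ is an \'etale sheaf, $\varphi=0$.\qed

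\section{Full description in degree 3 for simply connected groups}\label{secsc}

\subsection{Statement}

Let $G$ be simply connected, with $\overline G$ absolutely almost simple. Let $q\in S^2(\widehat T)$ be as in Theorem~\ref{bd}. The \emph{Dynkin index} of a representation $V$ of $G$ is the integer $m(V)$ such that the squares of the weights of $V_{\overline k}$, counted with multiplicity, add up to $2m(V)q$. Let $m_G$ be the greatest common divisor of the $m(V)$ for $V$ defined over $k$.

\begin{thm}\label{cyclic}
The group $\inv^3(G)_0$ is cyclic of order $n_G=m_G/d_G$, where $d_G\geqslant1$ is a power of $p$.
\end{thm}

We compute $n_G$ for $G=\R_{k_1/k}(\mathcal G)$, where $k_1/k$ is finite purely inseparable, in two cases.
\begin{description}
\item[Standard case.] The $k_1$-group $\mathcal G=H$ is semisimple, absolutely almost simple and simply connected.
\item[Exotic case.] The $k_1$-group $\mathcal G$ is basic exotic \cite[Ch.~7]{CGP}. Its type is $\mathrm G_2$ with $p=3$, or $\mathrm B_r$, $\mathrm C_r$ or $\mathrm F_4$ with $p=2$. There are a finite extension $k_2\neq k_1$ with $k_2^p\subseteq k_1$, simply connected semisimple $k_i$-groups $H_i$ $(i=1,2)$, and a very special isogeny $H_2\to(H_1)_{k_2}$. The group $\mathcal G$ is the inverse image of $H_1$ in $\R_{k_2/k_1}(H_2)$.
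\end{description}
If $p\neq2$, every absolutely pseudo-simple simply connected group is of one of these two kinds. This follows from the classification in \cite{CGP}; see \cite[\S3]{Ng}.

\begin{thm}\label{order}
We use the notation of Subsection~\ref{insep}.
\begin{enumerate}
\item In the standard case, $d_G=d(k_1)$ and $n_G=n_{H_{[v]}}$, where $v=v(k_1)$.
\item In the exotic case, $d_G=\max\bigl(d(k_1),d(k_2)/p\bigr)$ and
\[m_G=\gcd_{j\geqslant0}\Bigl(p^{2j+1}[k_{1,[j]}:k]\,n_{H_{1,[j]}},\ p^{2j}[k_{2,[j]}:k]\,n_{H_{2,[j]}}\Bigr).\]
\item In the exotic case of type $\mathrm G_2$ (resp.\ $\mathrm F_4$), one has $n_G=6$ (resp.\ $12$) if $d(k_2)=p\,d(k_1)$, and $n_G=2$ (resp.\ $6$) otherwise.
\end{enumerate}
\end{thm}

\paragraph{Sketch of the proof.}
The group $G$ has no multiplicative forms, so its $p$-primary invariants are $\tDec(G)/\Dec(G)$. We read $\Dec(G)$ off the simple modules of $G$. Membership in $\tDec(G)$ means that a certain central extension splits. This can be tested on Steinberg symbols, where Lemma~\ref{norm} gives the answer.

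\subsection{Proof}

\paragraph{Step 1: Proof of Theorem~\ref{cyclic}.}
The group $\K_0(X)$ is generated by representations of $G$, and $c_2:\K_0(X)\to\CH^2(X)$ is onto (see \cite{To1}). As $G$ is perfect, $c_1$ vanishes on representations. So $c_2$ is additive, and $c_2(V)$ restricts to $-m(V)q$. Hence $\Dec(G)=m_G\Z q$.

By Propositions~\ref{forms} and \ref{deg3}, $\inv^3(G)_0\{p\}=\tDec(G)/\Dec(G)$. Moreover $\tDec(G)\subseteq\Z q$, because $q$ takes the value $1$. So there is a unique power $d_G$ of $p$ dividing $m_G$ such that, for $x\in m_G\Z[1/p]$,
\begin{equation}\label{dG}
\cl(xq)=0\iff x\in d_G\Z .
\end{equation}
The group $\inv^3(G)_0\{p\}$ is then cyclic, and its order is the $p$-part of $m_G/d_G$.

Over the perfect closure of $k$, the composition factors of a representation of $G$ are representations of $\overline G$. Conversely, a representation of $\overline G$ comes from one of $G_F$ for some finite purely inseparable $F/k$. Viewing it over $k$ multiplies its Dynkin index by $[F:k]$. So $m_G/m_{\overline G}$ is a power of $p$. Lemma~\ref{ell} and Theorem~\ref{rost} now give the prime-to-$p$ part.\qed

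\medskip
From now on $G$ is standard or exotic. In the standard case put $k_2=k_1$ and $H_2=H$, and let the index $i$ take only the value $2$. There are surjections $G_{k_i}\to H_i$. The form $q$ of $H_i$ pulls back to $\mu_iq$, where $\mu_2=1$ and $\mu_1=p$.

For a root $\alpha$ of $H_2$, put $k_\alpha=k_1$ if $\alpha$ is long and $k_\alpha=k_2$ if $\alpha$ is short. With a suitable pinning over $k_sk_2$, the following holds for $K\in\mathcal S$ (see \cite[\S\S7.1--7.3]{CGP} for the exotic case). The group $G(K)\subseteq H_2(Kk_2)$ is generated by the $x_\alpha(u)$ with $u\in Kk_\alpha$. It contains the $\alpha^\vee(t)$ with $t\in(Kk_\alpha)^\times$. In the exotic case, the fundamental weights of $H_1$ pull back to $\varpi_\alpha$ for $\alpha$ long and to $p\varpi_\alpha$ for $\alpha$ short.

\paragraph{Step 2: The integer $m_G$.}
Compose the $j$-th relative Frobenius of $G$ with the base change of $G_{k_i}\to H_i$ along $k_i\to k_{i,[j]}$. This gives a surjection
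\[\pi_{ij}:G_{k_{i,[j]}}\to H_{i,[j]}\]
which multiplies $q$ by $\mu_ip^{2j}$. So a representation $W$ of $H_{i,[j]}$ is a representation of $G$ over $k$, of Dynkin index $\mu_ip^{2j}[k_{i,[j]}:k]\,m(W)$. We show that every nontrivial simple $G$-module is of this form. This is a special case of the theory of Bate and Stewart \cite{BS}; we include a direct argument.

$\diamond$ Assume first $k=k_s$. Let $\lambda=\sum\lambda_\alpha\varpi_\alpha\neq0$ be dominant, and let $p^j$ be the largest power of $p$ dividing it. Take $i=1$ if $G$ is exotic and $p^{j+1}$ divides $\lambda_\alpha$ for all short simple roots $\alpha$. Otherwise take $i=2$. Put $F=k_{i,[j]}$. Then $\lambda=\pi_{ij}^*\lambda'$ with $\lambda'$ dominant. The elements $t^{\lambda_\alpha}$, for $\alpha$ simple and $t\in k_\alpha^\times$, generate $F$ as a $k$-algebra.

Let $W_\lambda$ be the simple $H_{i,[j]}$-module of highest weight $\lambda'$, and let $\ell$ be its highest weight line over $F$. The image of $G(k)$ in $H_{i,[j]}$ is Zariski dense. Likewise, the subgroup $U^+(k)$ generated by the positive root elements has dense image in the corresponding maximal unipotent subgroup. So $\ell$ is the space of $U^+(k)$-fixed vectors.

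A nonzero $G$-stable $k$-subspace of $W_\lambda$ therefore meets $\ell$ nontrivially. It contains $\ell$, since $\alpha^\vee(t)$ acts there by $t^{\lambda_\alpha}$. It then contains the sum of the translates of $\ell$, which is $W_\lambda$ by density. So $W_\lambda$ is a simple $G$-module. An endomorphism of $W_\lambda$ preserves $\ell$, is $F$-linear on $\ell$, and is determined by its restriction to $\ell$. Thus $\mathrm{End}_G(W_\lambda)=F$.

Over $\overline k$, the module $W_\lambda$ has the simple module of highest weight $\lambda$ as a composition factor. Two simple modules that share a composition factor after extension of scalars are isomorphic. So the $W_\lambda$ are all the nontrivial simple modules.

$\diamond$ For general $k$, let $V$ be simple and nontrivial. Then $V_{k_s}$ is a sum of Galois conjugate modules $W_\lambda$. They have the same $(i,j)$, because the Galois action on the Dynkin diagram preserves root lengths. The centre of $\mathrm{End}_G(V)\otimes k_s$ is thus a product of copies of $Fk_s$. The $k$-algebra map from $F$ to this centre is unique, hence Galois invariant. So $G$ acts $F$-linearly on $V$. The resulting representation of $G_F$ is trivial on $\ker\pi_{ij}$, since this holds over $Fk_s$.

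Dynkin indices are additive in exact sequences, so Theorem~\ref{rost} gives
\begin{equation}\label{mG}
m_G=\gcd_{i,j}\bigl(\mu_i\,p^{2j}\,[k_{i,[j]}:k]\,n_{H_{i,[j]}}\bigr).
\end{equation}

\paragraph{Step 3: Reduction to abstract groups.}
Fix $x\in m_G\Z[1/p]$, and let $\mathcal E$ be the central extension of $G$ by $\nu(2)$ with class $\cl(xq)$. Let $K\in\mathcal S$. Pulling back Matsumoto's extension of $\overline G(\overline K)$ gives a central extension $\mathcal M_K$ of $G(K)$ by $\K_2(\overline K)$.

\begin{lemma}\label{points}
Up to sign, $\mathcal E(K)$ is the pushout of $\mathcal M_K$ along
\[f_x:\K_2(\overline K)\to\K_2(\overline K)/\K_2(K),\qquad y\mapsto xy.\]
\end{lemma}

\begin{proof}
Torsors under $\SL_N$ are Zariski locally trivial. So for $\SL_N$ the bisimplicial comparison in Proposition~\ref{seq} also works in the Zariski topology. It gives $\Z c_2=\CH^2(\B\SL_N)\simeq\h^2_\Zar(\B\SL_N^\bullet,\mathcal K_2)$, and therefore sends $c_2$ to $\varepsilon\sigma_{\SL_N}$ with $\varepsilon=\pm1$. By restriction to $\SL_2$, this sign does not depend on $N$.

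Write $x=m(V)/p^r$ for a virtual representation $V$. By naturality, $\cl(xq)$ is, up to sign, the image of $V^*\sigma_{\SL}$ under $\mathcal K_2\to\nu(2)$, $y\mapsto y\otimes p^{-r}$.

Over $\overline k$ the kernel of $G\to\overline G$ is split unipotent. So $\B G^\bullet$ and $\B\overline G^\bullet$ have the same $\mathcal K_2$-cohomology there, and $V^*\sigma_{\SL}$ becomes a multiple of $\sigma_{\overline G}$. Comparing commutators on $T$ by Theorem~\ref{bd}(1) shows that the multiple is $m(V)$. Now evaluate on $\overline K$-points and use \eqref{k2}.
\end{proof}

\begin{lemma}\label{sheaf}
The extension $\mathcal E$ splits if and only if $\mathcal E(K)\to G(K)$ splits for all $K\in\mathcal S$.
\end{lemma}

\begin{proof}
Assume that splittings $s_K$ exist. The groups $G(K)$ are perfect, so the $s_K$ are unique. They are therefore compatible with all $k$-embeddings between fields of $\mathcal S$.

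Take $K=k(G)_s$. The value of $s_K$ at the generic point is Galois invariant. It thus defines a section $s$ of $\mathcal E$ over a dense open subset $O\subseteq G$. For $g\in G(k_s)$, the formula $y\mapsto s_{k_s}(g)\,s(g^{-1}y)$ defines a section over $gO_{k_s}$, which agrees with $s$ generically. These open sets cover $G_{k_s}$. By (L2) the sections glue, and the result is Galois invariant. It is a homomorphism, since this can be checked at the generic point of $G\times G$. The converse is clear.
\end{proof}

\paragraph{Step 4: The integer $d_G$.}
Let $\Gamma\subseteq\mathcal M_K$ be generated by the $\tilde x_\alpha(u)$ with $u\in Kk_\alpha$. It maps onto $G(K)$. It is perfect, because $[\tilde h_\alpha(t),\tilde x_\alpha(u)]=\tilde x_\alpha((t^2-1)u)$. Put $N=\Gamma\cap\K_2(\overline K)$.

The pushout of $\mathcal M_K$ along $f_x$ splits if and only if $f_x(N)=0$. Indeed, if $f_x(N)=0$, the image of $\Gamma$ is a complement to the kernel. Conversely, a retraction onto the abelian kernel kills the perfect group $\Gamma$, and hence kills $f_x(N)$.

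We compute $N$ by Steinberg's argument \cite[\S6, proof of Th.~10]{St}. It applies to $\Gamma$ because the relations it uses preserve the conditions $u\in Kk_\alpha$ on the parameters. Let $\widetilde U$ be generated by the positive root elements of $\Gamma$, and $\widetilde C$ by the $\tilde h_\alpha(t)$ with $\alpha$ simple and $t\in(Kk_\alpha)^\times$. The union of the sets $\widetilde U\widetilde C\tilde w\widetilde U$, for $w$ in the Weyl group, is stable under the generators and so equals $\Gamma$. Uniqueness in the Bruhat decomposition of $\overline G(\overline K)$ then gives $N\subseteq\widetilde C$.

Let $N_0\subseteq N$ be generated by the elements $q(\alpha^\vee)\{u,v\}$ with $u,v\in(Kk_\alpha)^\times$. Modulo $N_0$, each $\tilde h_\alpha$ is multiplicative. These maps also commute with each other modulo $N_0$. To see this, use Theorem~\ref{bd}(1) and the equality $b_q(\alpha^\vee,\beta^\vee)=q(\beta^\vee)\langle\beta,\alpha^\vee\rangle$, taking for $\beta$ the shorter of the two roots. The simple coroots are a basis of the cocharacter lattice, so $N=N_0$. That is,
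\[N=\K_2(Kk_1)\ \text{ (standard case)},\qquad N=\K_2(Kk_1)+p\,\K_2(Kk_2)\ \text{ (exotic case)}.\]

By Lemmas~\ref{points} and \ref{sheaf}, $\cl(xq)=0$ if and only if $xN\subseteq\K_2(K)$ for all $K\in\mathcal S$. Lemma~\ref{norm} and \eqref{dG} give the stated values of $d_G$. Together with \eqref{mG}, this proves Theorem~\ref{order}(2).

\paragraph{Step 5: Simplifying the formulas.}

\begin{lemma}\label{drop}
Let $H$ be as in Theorem~\ref{rost} over a field $F$ of characteristic $p$, and let $L/F$ be an extension with $L^p\subseteq F$. Then $n_H$ divides $p\,n_{H_L}$.
\end{lemma}

\begin{proof}
The integer $n_H/n_{H_L}$ is a power of $p$, as in Step 1. We use the values of $n_H$ found by Merkurjev, listed in \cite[\S31.B]{KMRT} and \cite[Part 2]{GMS}. Outside type $\mathrm A$, once the Galois action on the Dynkin diagram is fixed, $n_H$ takes at most two values, and their ratio is $2$. This settles those types.

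For a central simple algebra $B$, the exponent $\exp(B)$ divides $p\exp(B_L)$. Indeed Frobenius multiplies Brauer classes by $p$, and it factors through any purely inseparable extension of exponent one. For $H=\SL_1(B)$ we have $n_H=\exp(B)$, and the lemma follows.

For $H=\mathrm{SU}(B,\tau)$, the integer $n_H$ is $\exp(B)$ or $2\exp(B)$. The only case left is $n_{H_L}=\exp(B_L)$. It requires $\deg B$ to be a power of $2$ and $\exp(B_L)\geqslant\frac12\deg B$. In such a degree $n_H$ divides $\deg B$, so $n_H/n_{H_L}\leqslant2$.
\end{proof}

Consider the standard case. Write $F=k_1$, $d=d(F)$, $v=v(F)$ and $n_j=n_{H_{[j]}}$. The group $H_{[j+1]}$ is the base change of $H_{[j]}$ along $F_{[j]}\to F_{[j+1]}$, $x\mapsto x^p$, which is a purely inseparable extension of exponent at most one. So $n_{j+1}$ divides $n_j$, and $n_j$ divides $p\,n_{j+1}$.

By Lemma~\ref{norm}, the term of index $v$ in \eqref{mG} is $d\,n_v$, and it divides the terms of index $j<v$. For $j\geqslant v$ the extension $F_{[j]}/k$ is simple, so $[F_{[j]}:F_{[j+1]}]\leqslant p$. Hence $p^{2j}[F_{[j]}:k]$ is divisible by $p^{j-v}d$, and the term of index $j$ is again divisible by $d\,n_v$. Thus $m_G=d\,n_v$, which proves Theorem~\ref{order}(1).

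In the exotic types $\mathrm G_2$ and $\mathrm F_4$, all the $n_{H_{i,[j]}}$ have the same value $n_0$, equal to $2$ and $6$ respectively. By Lemma~\ref{norm}, $m_G=n_0\min\bigl(p\,d(k_1),d(k_2)\bigr)$. Since $k_2^p\subseteq k_1\subseteq k_2$, the ratio $\rho=d(k_2)/d(k_1)$ is $1$, $p$ or $p^2$. Then
\[n_G=n_0\,\frac{\min(p,\rho)}{\max(1,\rho/p)},\]
which is $p\,n_0$ if $\rho=p$ and $n_0$ otherwise. This proves Theorem~\ref{order}(3).\qed

\medskip
When $k_1=k$, the condition $\rho=p$ means $[k_2:k]=p$. This gives Theorem~\ref{introB}(2).

\section{Applications}\label{appl}

\subsection{Fields of finite degree of imperfection}

\begin{cor}
Assume $[k:k^p]=p^r$. Let $G$ be a $k$-group and $R$ its $k$-unipotent radical.
\begin{enumerate}
\item For $d>r+1$, inflation gives an isomorphism $\inv^d(G/R)\simeq\inv^d(G)$.
\item If $r=1$, the nonzero normalized invariants of a unipotent group all have degree $2$.
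\item If $r=1$, then $n_{\R_{k'/k}(H)}=n_H$ for every finite purely inseparable $k'/k$ and every $k'$-group $H$ as in Theorem~\ref{rost}.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Theorems~\ref{unip} and \ref{infres}. In degree $1$ we use that a connected group has no nonzero homomorphism to $\nu(0)=\Q_p/\Z_p$. For (3), every finite extension of $k$ is simple when $r=1$.
\end{proof}

The case $r=1$ includes local and global function fields. Over these fields, Lourdeaux's theorem thus accounts for all the invariants of unipotent groups.

\subsection{Examples and comments}

\begin{ex}
The bound on the degree in Theorem~\ref{unip} is sharp. Let $a_1,\dots,a_n\in k$ be $p$-independent, with $n\geqslant1$. Let $U$ be the unipotent group
\[\sum_{I\in\{0,\dots,p-1\}^n}a^Ix_I^p-x_0=0 .\]
A torsor under $U$ is obtained by replacing the right-hand side by an element $z$. The class $[z\dlog a_1\wedge\dots\wedge\dlog a_n]$ depends only on the torsor. By (L3) it is a nonconstant invariant of degree $n+1$.
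\end{ex}

\begin{ex}
Weil restriction can destroy the Rost invariant. Let $k'=k(a^{1/p},b^{1/p})$ have degree $p^2$. Let $A$ be a central simple $k$-algebra of degree $p$ that is not split by $k'$, and put $H=\SL_1(A_{k'})$. Then $n_H=p$. On the other hand $v(k')=1$, and $H_{[1]}$ is split because Frobenius kills the class of $A$. So $\inv^3(\R_{k'/k}(H))_0=0$.
\end{ex}

\paragraph{An explicit generator.}
In the standard case put $F=k_{1,[v]}$. The transfer on $\mathcal K_2$ gives a morphism from the sequence of Proposition~\ref{seq} for $G_F$ to the one for $G$, with $n=2$. On $\Dec$ it is multiplication by $[F:k]$. Its composite with $\pi_{2v}^*$ therefore multiplies $q$ by $p^{2v}[F:k]=d_G$. So $\inv^3(G)_0\{p\}$ is generated by the corestriction from $F$ to $k$ of the pullback of the $p$-primary Rost invariant of $H_{[v]}$.

\paragraph{What is not computed.}
Theorem~\ref{cyclic} holds without exception, but we do not determine $n_G$ for the remaining pseudo-simple groups in characteristic $2$. Nor do we determine it when the $k$-unipotent radical is nontrivial and $[k:k^p]>p$. For groups that are neither unipotent nor simply connected, Proposition~\ref{deg3} shows that multiplicative forms give a subgroup of finite index in $\inv^3(G)_0\{p\}$. We have not made its other terms explicit.

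\end{document}
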